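\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\cspec}{Cspec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\res}{\mathbin{\upharpoonright}}
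\newcommand{\cat}{{}^{\frown}}
\newcommand{\br}{\blacktriangleright}

\begin{document}
\baselineskip=16pt

\title[How sparse can the $C$-sequence spectrum be]{How sparse can the $C$-sequence spectrum be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson and Rinot measured the incompactness of a regular cardinal $\kappa$ by its $C$-sequence number $\chi(\kappa)$ and its $C$-sequence spectrum. They asked whether the spectrum is always an interval. Starting from a measurable cardinal, we force a strongly inaccessible $\kappa$ whose spectrum is $\{\omega,\kappa\}$. In our model $\chi(\kappa)=\kappa$, and yet every coloring of $[\kappa]^2$ with fewer than $\kappa$ colors takes only countably many values on some set of size $\kappa$. So the number of colors in Todorcevic's theorem that a nontrivial $C$-sequence yields $\kappa\nrightarrow[\kappa]^2_\omega$ is optimal, even for a maximally nontrivial sequence.
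\end{abstract}
\maketitle

\section{introduction}
The $C$-sequence number $\chi(\kappa)$ and the $C$-sequence spectrum $\cspec(\kappa)$ (see Definition \ref{dchi}) are due to Lambie-Hanson and Rinot \cite{LR21}. They refine Todorcevic's theorem \cite{Tod87} that a strongly inaccessible cardinal is weakly compact exactly when all $C$-sequences over it are trivial. One counts how many members of a given $C$-sequence are needed to cover each initial segment of some unbounded set. The spectrum collects the infinite cardinals that arise in this way. When it is nonempty, its least element is $\omega$ and its greatest element is $\chi(\kappa)$.

Nontrivial $C$-sequences are a basic source of strong colorings. Todorcevic \cite[\S 8.1]{Tod07} showed that any such sequence over $\kappa$ yields $\kappa\nrightarrow[\kappa]^2_\omega$. Sequences with more structure yield more colors. One gets $\kappa\nrightarrow[\kappa]^2_\kappa$ from a nonreflecting stationary set by Todorcevic \cite{Tod87}, and from $\square(\kappa)$ by Rinot \cite{Rin14}. The spectrum is closely tied to such results: by \cite{LR21}, an infinite regular $\theta<\kappa$ belongs to it exactly when there is a closed coloring of $[\kappa]^2$ by $\theta$ colors with a strong unboundedness property.

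The top of the spectrum is known to be very flexible. For a strongly inaccessible $\kappa$, Lambie-Hanson and Rinot showed that $\chi(\kappa)$ can be $1$ or any prescribed infinite regular cardinal below $\kappa$. Rinot, You and Yuan found another model for the value $1$ in \cite{RYYa}, and a model in which $\chi(\kappa)$ is singular in \cite{RYYb}.

These results leave open what must lie between $\omega$ and $\chi(\kappa)$.

\begin{question}[Lambie-Hanson, Rinot \cite{LR21}]\label{q1}
Is $\cspec(\kappa)$ always an interval of cardinals? Is every uncountable limit cardinal in $\cspec(\kappa)$ an accumulation point of $\cspec(\kappa)$?
\end{question}

The corresponding problem about colorings is whether a larger $C$-sequence number improves Todorcevic's theorem.

\begin{question}\label{q2}
Suppose $\kappa$ is strongly inaccessible and $\chi(\kappa)=\kappa$. Does $\kappa\nrightarrow[\kappa]^2_{\omega_1}$ hold?
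\end{question}

We show that, relative to a measurable cardinal, all the answers are negative. In the model of Theorem \ref{main}, $\kappa$ is strongly inaccessible, $\chi(\kappa)=\kappa$, and $\kappa\rightarrow[\kappa]^2_{\lambda,\omega}$ holds for every $\lambda<\kappa$. Consequently the spectrum consists of its two endpoints $\omega$ and $\kappa$ and nothing else.

The construction uses Kunen's method \cite{Kun78} of factoring Cohen forcing into a part that destroys a large cardinal and a part that restores it. Our restoring part adds many branches at once, as in Gitik's variant \cite{Git20}, and we analyze it through a closed dense set of conditions in which all branches reach the top level, as in You and Yuan \cite[\S 2.3]{YY}. Iterations that become closed after a threading forcing appear, for instance, in \cite{HL17}. The use of mutually generic filters to prove partition theorems goes back to Harrington's proof of the Halpern--L\"auchli theorem and to Shelah \cite{She92}.

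The main difficulty is a conflict between the two goals. To add a large set with few colors we must keep extending conditions of the restoring forcing, and these conditions approximate clubs through the $C$-sequence. To keep $\chi(\kappa)=\kappa$ we must be able to interrupt all of those clubs simultaneously for an arbitrarily long time. We therefore work with finite stacks of conditions, modeled on Todorcevic's walks. A condition may be suspended while a new one does its work, and may later be resumed beyond a long gap. Countably many colors suffice to account for all finite sequences of such moves.

\subsection*{The structure of the paper}
Section \ref{sec2} fixes notation and describes a generic $C$-sequence. Section \ref{sec3} develops the forcing that handles a single coloring. In Section \ref{sec4} we iterate it and settle Questions \ref{q1} and \ref{q2}. Section \ref{sec5} lists some remaining problems.

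\section{preliminaries}\label{sec2}
\subsection{$C$-sequences and colorings}
Let $\kappa$ be regular and uncountable. The relation $\kappa\rightarrow[\kappa]^2_{\lambda}$ says that for every $c:[\kappa]^2\to\lambda$ there is an $X\in[\kappa]^\kappa$ with $c''[X]^2\neq\lambda$. The relation $\kappa\rightarrow[\kappa]^2_{\lambda,\omega}$ says that for every such $c$ there is an $X\in[\kappa]^\kappa$ with $c''[X]^2$ countable.

\begin{definition}[\cite{Tod07,LR21}]\label{dchi}
A \emph{$C$-sequence} over $\kappa$ is a sequence $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ in which each $C_\beta$ is a closed subset of $\beta$ with $\sup(C_\beta)=\sup(\beta)$.
\begin{enumerate}
\item $\chi(\vec C)$ is the least cardinal $\chi\leq\kappa$ for which there is a $\Delta\in[\kappa]^\kappa$ such that, for every $\alpha<\kappa$, the set $\Delta\cap\alpha$ is covered by at most $\chi$ many of the sets $C_\beta$. The sequence is \emph{nontrivial} if $\chi(\vec C)>1$.
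\item $\chi(\kappa)$ is $0$ if $\kappa$ is weakly compact. Otherwise it is the supremum of $\chi(\vec C)$ over all $C$-sequences $\vec C$ over $\kappa$.
\item $\cspec(\kappa)=\{\chi(\vec C)\mid\vec C\text{ is a $C$-sequence over }\kappa\}\setminus\omega$.
\end{enumerate}
\end{definition}

\begin{fact}\label{fknown}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item\label{fk1} \textup{(\cite{Tod87,Tod07})} If there is a nontrivial $C$-sequence over $\kappa$, then $\kappa$ is not weakly compact, and in fact $\kappa\nrightarrow[\kappa]^2_\omega$.
\item\label{fk2} \textup{(\cite{LR21})} If $\cspec(\kappa)\neq\emptyset$, then $\omega\in\cspec(\kappa)$.
\end{enumerate}
\end{fact}

The next lemma links the two questions of the introduction.

\begin{lemma}\label{lspec}
If $\kappa\rightarrow[\kappa]^2_{\lambda,\omega}$ for every $\lambda<\kappa$, then $\cspec(\kappa)\subseteq\{\omega,\kappa\}$.
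\end{lemma}
\begin{proof}
Suppose $\chi(\vec C)=\lambda<\kappa$, as witnessed by $\Delta$. For each $\alpha\in\Delta$, choose ordinals $\beta(\alpha,i)$ with $\Delta\cap\alpha\subseteq\bigcup_{i<\lambda}C_{\beta(\alpha,i)}$. Color a pair $\gamma<\alpha$ from $\Delta$ by the least $i$ with $\gamma\in C_{\beta(\alpha,i)}$. Take $X\in[\Delta]^\kappa$ whose pairs have colors in a countable set $E$. Then $X\cap\alpha\subseteq\bigcup_{i\in E}C_{\beta(\alpha,i)}$ for all $\alpha\in X$, so $\chi(\vec C)\leq\omega$.
\end{proof}

\subsection{Forcing and large cardinals}
Stronger conditions are smaller. A poset is \emph{atomless} if every condition has two incompatible extensions. It is \emph{${<}\kappa$-closed} if descending sequences of length less than $\kappa$ have lower bounds, and \emph{${<}\kappa$-distributive} if every intersection of fewer than $\kappa$ dense open sets is dense. We do not assume that posets are separative.

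A ${<}\kappa$-distributive poset adds no sequences of ground model sets of length less than $\kappa$. Moreover, if $H$ is generic for it, then every $Y\subseteq H$ in the ground model with $|Y|<\kappa$ has a lower bound in $H$. Indeed, the conditions that, for each $y\in Y$, either extend $y$ or are incompatible with $y$ form a dense set. We use both remarks freely.

We write $\add(\kappa,1)$ for the forcing that adds a Cohen subset of $\kappa$. The following fact is standard, see \cite[\S 14]{Cum10}. One proves it by building a dense tree of maximal antichains, which does not require separativity.

\begin{fact}\label{fcohen}
If $\kappa$ is strongly inaccessible, then every atomless ${<}\kappa$-closed poset of size $\kappa$ is forcing equivalent to $\add(\kappa,1)$.
\end{fact}

\begin{fact}[see \cite{Kun78,Cum10}]\label{fprep}
If $\kappa$ is measurable, then in some forcing extension $\kappa$ is strongly inaccessible, $2^\kappa=\kappa^+$, and $\add(\kappa,1)$ forces that $\kappa$ is measurable.
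\end{fact}

This is Silver's preparation. After arranging $2^\kappa=\kappa^+$, one adds a Cohen subset to each inaccessible cardinal below $\kappa$ by an Easton support iteration.

If $U$ is a $\kappa$-complete ultrafilter over $\kappa$ and $\langle i_\beta\mid\beta<\kappa\rangle$ is a sequence of ordinals below some $\lambda<\kappa$, then $\lim_{\beta\to U}i_\beta$ denotes the value taken on a set in $U$.

\subsection{A generic $C$-sequence}\label{sbase}
Let $\kappa$ be strongly inaccessible.

\begin{definition}
A condition in $\RR_0$ is a sequence $r=\langle A_\nu\mid\nu\leq h\rangle$ with $h<\kappa$ such that for every $\nu\leq h$:
\begin{enumerate}
\item $A_\nu$ is a nonempty family of closed sets of ordinals with maximum $\nu$;
\item if $u\in A_\nu$ and $\mu\in u$, then $u\cap(\mu+1)\in A_\mu$;
\item if $\nu$ is a limit ordinal, then $\sup(u\cap\nu)=\nu$ for some $u\in A_\nu$.
\end{enumerate}
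We call $h$ the \emph{height} of $r$ and $A_h$ its \emph{top level}. The order is end extension.

Given a generic sequence $\langle A_\nu\mid\nu<\kappa\rangle$, let $\TT_0=\{(\nu,u)\mid\nu<\kappa,\ u\in A_\nu\}$, where $(\nu',u')<(\nu,u)$ if $\nu'>\nu$ and $u'\cap(\nu+1)=u$.
\end{definition}

\begin{lemma}\label{ljump}
Suppose $r\in\RR_0$ has height $h$, and $h<h'<\kappa$. Then $r$ has an extension of height $h'$ whose top level contains $u\cup\{h'\}$ for every $u$ occurring in $r$.
\end{lemma}
\begin{proof}
For $h<\nu\leq h'$, put the interval $(h,\nu]$ into $A_\nu$. Then add the required sets to $A_{h'}$.
\end{proof}

By genericity, each $(\nu,u)\in\TT_0$ has the extension $(h',u\cup\{h'\})\in\TT_0$ for unboundedly many $h'<\kappa$. Any two of these extensions are incompatible.

We obtain a $C$-sequence $\vec C$ from the generic sequence as follows. Put $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$. For a limit $\beta$, put $C_\beta=u\cap\beta$, where $u\in A_\beta$ is the least set with $\sup(u\cap\beta)=\beta$ in a fixed well-ordering from the ground model. Since the sets $u$ are closed, for every limit $h<\kappa$ and every $\beta<\kappa$ we have:
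\begin{equation}\label{etrace}
\text{either $C_\beta\cap h$ is bounded in $h$, or $(C_\beta\cap h)\cup\{h\}\in A_h$.}
\end{equation}

\section{the forcing for one coloring}\label{sec3}
Throughout this section the ground model is called $W$, and $\kappa$ is strongly inaccessible in $W$.

\begin{definition}\label{dsuit}
A pair $(\bS,O)$ is \emph{suitable} if $\bS$ is a poset of size $\kappa$ with a greatest element $1$, and:
\begin{enumerate}
\item\label{s1} $\bS$ is atomless and ${<}\kappa$-distributive;
\item\label{s2} $\bS$ is isomorphic to the ${<}\kappa$-support product of $\kappa$ copies of $\bS$;
\item\label{s3} $\bS$ forces that $\kappa$ is measurable;
\item\label{s4} for $s\in\bS$ and $\beta<\kappa$, $O(s,\beta)$ is a nonempty open set of extensions of $s$, and $O(s,\beta')\subseteq O(s,\beta)$ whenever $\beta<\beta'<\kappa$.
\end{enumerate}
\end{definition}

In the application, $O(s,\beta)$ will consist of the ways to resume $s$ after a gap that reaches up to $\beta$. Fix a suitable pair $(\bS,O)$, a cardinal $\lambda<\kappa$ and a coloring $c:[\kappa]^2\to\lambda$.

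A \emph{stack} is a nonempty finite sequence of elements of $\bS$, and a \emph{point} is an ordinal below $\kappa$. Let $\QQ$ be the set of all stacks and points. We order it by
\[
\sigma\cat\langle s'\rangle\leq\sigma\cat\langle s\rangle\quad\text{whenever $\sigma\in\bS^{<\omega}$ and $s'\leq s$},
\]
with no other comparabilities between distinct elements. Thus only the last entry of a stack can be strengthened.

The poset $\QQ$ is a disjoint sum of singletons and copies of $\bS$. A generic filter on it either consists of one point or is a copy of an $\bS$-generic filter. In the latter case we call it a \emph{stack filter}. Since $\bS\times\bS\cong\bS$, both $\QQ$ and $\QQ\times\QQ$ are ${<}\kappa$-distributive.

Fix $\QQ$-names for the following objects of $W[G]$, where $G$ is the generic filter.
\begin{enumerate}
\item[(a)] A descending sequence $\langle g_\beta\mid\beta<\kappa\rangle$ that generates $G$. It exists since $|G|\leq\kappa$ and small subsets of $G$ have lower bounds in $G$.
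\end{enumerate}
The remaining objects are needed only when $G$ is a stack filter.
\begin{enumerate}
\item[(b)] A nonprincipal $\kappa$-complete ultrafilter $U$ over $\kappa$.
\item[(c)] Filters $H^0_x$ and $H^1_x$ on $\QQ$ containing $x$, for each $x\in\QQ$, such that $H^0_x\times H^1_y$ is $\QQ\times\QQ$-generic over $W$ for all $x,y\in\QQ$.
\item[(d)] Three sequences $\langle z^k_\beta\mid\beta<\kappa\rangle$ in $\QQ$, for $k=1,2,3$. Let $z^1_\beta$ be the point $\beta$, and let $z^2_\beta=g_\beta\cat\langle 1\rangle$. If the stacks in $G$ have length at least two, then they have the form $\sigma\cat\langle s,t\rangle$ for fixed $\sigma$ and $s$, and we let $z^3_\beta=\sigma\cat\langle s_\beta\rangle$ for some $s_\beta\in O(s,\beta)$. Otherwise let $z^3_\beta=g_\beta$.
\end{enumerate}
To obtain (c), use Definition \ref{dsuit}\eqref{s2} to view $G$ as a generic sequence $\langle G_{i,\zeta}\mid i<2,\ \zeta<\kappa\rangle$ of filters on $\bS$. By density, for each $i<2$ and $s\in\bS$ there is a $\zeta$ with $s\in G_{i,\zeta}$. For $x=\sigma\cat\langle s\rangle$, let $H^i_x$ be the copy of this $G_{i,\zeta}$ over $\sigma$. For a point $x$, let $H^i_x=\{x\}$.

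If $G\times G'$ is $\QQ\times\QQ$-generic and $G$ is a stack filter, then $W[G\times G']$ is an $\bS$-generic extension of $W$. Fix a $\QQ\times\QQ$-name for a nonprincipal $\kappa$-complete ultrafilter $U^*$ over $\kappa$ in this case.

A \emph{label} is a $\QQ\times\QQ$-name $e$ for an ordinal below $\lambda$. We write $e(G,G')$ for its value under $G\times G'$. Each label $e$ gives rise to five further labels:
\begin{align*}
\bar e(G,G')&=e(G',G),\\
e^0(G,G')&=\lim_{\beta\to U}e\bigl(H^0_{g_\beta},H^1_{g_\beta}\bigr),\\
e^k(G,G')&=\lim_{\gamma\to U^*}\ \lim_{\beta\to U}e\bigl(H^0_{z^k_\beta},H^1_{g'_\gamma}\bigr)\qquad(k=1,2,3).
\end{align*}
Here $\langle g'_\gamma\mid\gamma<\kappa\rangle$ is the sequence (a) computed from $G'$, and all other objects from (a)--(d) are computed from $G$. In particular, each limit along $U$ is taken inside $W[G]$. If $G$ is not a stack filter, we let $e^0,\dots,e^3$ have value $0$.

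Let $e_c$ be the label whose value is $c(\{\alpha,\beta\})$ when $G=\{\alpha\}$ and $G'=\{\beta\}$ for distinct points $\alpha,\beta$, and is $0$ otherwise. Let $\cE$ be the closure of $\{e_c\}$ under the five operations. It is countable, so by distributivity there are incompatible stacks $a^*,b^*$ such that $(a^*,b^*)$ decides every label in $\cE$. Let $E\subseteq\lambda$ be the countable set of decided values.

\begin{definition}
For $x,y\in\QQ$, write $x\sim y$ if $x$ and $y$ are incompatible and $(x,y)$ forces that all labels in $\cE$ have values in $E$. A \emph{clique} is a set $A\subseteq\QQ$ of size less than $\kappa$ such that $x\sim y$ for all distinct $x,y\in A$. A clique $A'$ \emph{continues} $A$ if every element of $A$ has an extension in $A'$.
\end{definition}

We have $a^*\sim b^*$. The relation $\sim$ is symmetric because $\cE$ is closed under $e\mapsto\bar e$. If $x\sim y$, $x'\leq x$ and $y'\leq y$, then $x'\sim y'$. If $\alpha\sim\beta$ are points, then $c(\{\alpha,\beta\})\in E$. Finally, distinct generic filters contain incompatible conditions, so the forcing theorem gives the following.
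\begin{equation}\label{eforce}
\parbox{0.82\textwidth}{If $H\times H'$ is generic over $W$, $H\neq H'$, and $e(H,H')\in E$ for all $e\in\cE$, then $x\sim y$ for some $x\in H$ and $y\in H'$.}
\end{equation}
As $\bS$ is atomless, the requirement $H\neq H'$ is automatic when one of the two is a stack filter.

\begin{lemma}\label{lsplit}
Suppose $a$ is a stack and $a\sim b$ for some $b\in\QQ$. Then for every cardinal $\mu<\kappa$ there is a clique of size $\mu$ consisting of extensions of $a$.
\end{lemma}
\begin{proof}
We first show that every $a'\leq a$ has extensions $x,y$ with $x\sim y$. Let $G\times G'$ be generic with $(a',b)\in G\times G'$. Then $e^0(G,G')\in E$ for all $e\in\cE$. By the completeness of $U$, there is a $\beta$ such that $g_\beta\leq a'$ and $e(H^0_{g_\beta},H^1_{g_\beta})\in E$ for all $e\in\cE$. Both of these filters contain $a'$, so \eqref{eforce} provides $x$ and $y$.

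It follows that for each $a'\leq a$, the set $\{y\leq a'\mid\exists x\leq a'\ (x\sim y)\}$ is dense below $a'$. Let $G$ be generic with $a\in G$. In $W[G]$, recursively choose $x_i\sim y_i$ for $i<\mu$ so that $y_i\in G$ and both $x_i$ and $y_i$ extend $a$ and every $y_j$ with $j<i$. For $j<i$ we have $x_i\leq y_j$, whence $x_j\sim x_i$. The set $\{x_i\mid i<\mu\}$ lies in $W$ by distributivity.
\end{proof}

The next lemma provides three moves: adding a point, suspending a condition, and resuming a suspended condition.

\begin{lemma}\label{lmove}
Suppose $A$ is a clique with at least two elements, $a\in A$ is a stack, and $\delta<\kappa$. For each of the following requirements, there is a clique that continues $A$ and has an element $z$ satisfying it.
\begin{enumerate}
\item\label{m1} $z$ is a point above $\delta$.
\item\label{m2} $z=a'\cat\langle t\rangle$ for some $a'\leq a$ and $t\in\bS$.
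\item\label{m3} $z=\sigma\cat\langle s'\rangle$ for some $s'\in O(s,\delta)$, provided that $a$ has the form $\sigma\cat\langle s,t\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\in\{1,2,3\}$ be the number of the requirement. By Lemma \ref{lsplit}, choose $a_0,a_1\leq a$ with $a_0\sim a_1$. Then $B=(A\setminus\{a\})\cup\{a_1\}$ is a clique that continues $A$, and $a_0\sim b$ for all $b\in B$. Let $G$ be generic over $W$ with $a_0\in G$.

We claim that in $W[G]$, every $b\in B$ has an extension $y_b$ such that
\begin{equation}\label{eyb}
\lim_{\beta\to U}e\bigl(H^0_{z^k_\beta},H^1_{y_b}\bigr)\in E\quad\text{for all }e\in\cE.
\end{equation}
To see this, let $G'$ be $\QQ$-generic over $W[G]$ with $b\in G'$. Since $a_0\sim b$, we have $e^k(G,G')\in E$ for all $e\in\cE$. By the completeness of $U^*$, there is a $\gamma$ such that $g'_\gamma\leq b$ and \eqref{eyb} holds with $y_b=g'_\gamma$. This $y_b$ is an element of $\QQ$, and \eqref{eyb} is evaluated in $W[G]$, so the claim follows.

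Work in $W[G]$ and choose $y_b$ for every $b\in B$. Since $|B\times\cE|<\kappa$, there is a single $\beta>\delta$ such that $g_\beta\leq a_0$, all points of $B$ are below $\beta$, and
\[
e\bigl(H^0_{z^k_\beta},H^1_{y_b}\bigr)\in E\quad\text{for all $b\in B$ and $e\in\cE$}.
\]
Put $H=H^0_{z^k_\beta}$. It differs from every $H^1_{y_b}$: either $H$ is a stack filter, or $H=\{\beta\}$ and $\beta\notin B$. By \eqref{eforce}, for each $b\in B$ there are $x_b\in H$ and $b'\leq y_b$ with $x_b\sim b'$. These choices form a sequence in $W$, so there is a $z\in H$ below $z^k_\beta$ and below every $x_b$.

Now $\{z\}\cup\{b'\mid b\in B\}$ belongs to $W$ and is a clique that continues $A$. Since $z\leq z^k_\beta$, the element $z$ meets requirement $k$. For $k=3$ this uses Definition \ref{dsuit}\eqref{s4}.
\end{proof}

\begin{definition}\label{dR}
A condition in $\RR=\RR(\bS,O,c)$ is a sequence of cliques $\langle A_\nu\mid\nu\leq h\rangle$ with $h<\kappa$ such that $A_0=\{a^*,b^*\}$ and $A_{\nu'}$ continues $A_\nu$ whenever $\nu<\nu'\leq h$. The order is end extension. Height and top level are defined as for $\RR_0$.

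Given a generic sequence $\langle A_\nu\mid\nu<\kappa\rangle$, the \emph{associated poset} is
\[
\TT=\{(\nu,a)\mid\nu<\kappa\text{ and $a$ is a stack in }A_\nu\},
\]
where $(\nu',a')<(\nu,a)$ if $\nu'>\nu$ and $a'\leq a$.
\end{definition}

A condition can be extended to any greater height by repeating its top level. Every level contains at least two stacks, so Lemmas \ref{lsplit} and \ref{lmove} apply to all of its stacks.

\begin{proposition}\label{pone}
The following hold in every $\RR$-generic extension of $W$.
\begin{enumerate}
\item\label{p1} There is an unbounded $X\subseteq\kappa$ with $c''[X]^2\subseteq E$.
\item\label{p2} For every $v=(\nu,\sigma\cat\langle s_0\rangle)\in\TT$ there is an $s\leq s_0$ such that, for every $\beta<\kappa$, $v$ has an extension $(\nu',\sigma\cat\langle s'\rangle)$ in $\TT$ with $s'\in O(s,\beta)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be the set of points that occur in the generic sequence. A point in one level belongs to all later levels, so any two points of $X$ lie in a common clique. By Lemma \ref{lmove}\eqref{m1} and density, $X$ is unbounded.

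For \eqref{p2}, every level above $\nu$ contains an extension of $\sigma\cat\langle s_0\rangle$. By Lemma \ref{lmove}\eqref{m2} and density, some level above $\nu$ contains a stack $\sigma\cat\langle s,t\rangle$ with $s\leq s_0$. Every later level then contains a stack $\sigma\cat\langle s,t'\rangle$ with the same $s$. Given $\beta$, apply Lemma \ref{lmove}\eqref{m3} and density.
\end{proof}

\section{main theorems}\label{sec4}
In this section we work over a model $V$ as in Fact \ref{fprep}. So $\kappa$ is strongly inaccessible, $2^\kappa=\kappa^+$, and $\add(\kappa,1)$ forces that $\kappa$ is measurable.

We define a ${<}\kappa$-support iteration $\langle\PP_\xi,\dot\RR_\eta\mid\xi\leq\kappa^+,\ \eta<\kappa^+\rangle$, and write $W_\xi$ for the extension by $\PP_\xi$. Conditions are viewed as functions on their supports. The first iterand is $\RR_0$, which adds $\TT_0$ and $\vec C$. Each later iterand $\RR_\eta$ will be as in Definition \ref{dR}, with associated poset $\TT_\eta$.

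In $W_\xi$, let $\bS_\xi$ be the set of partial functions $s$ on $\xi\times\kappa$ such that $|s|<\kappa$ and $s(\eta,i)\in\TT_\eta$ for all $(\eta,i)\in\dom(s)$. Put $s'\leq s$ if $\dom(s')\supseteq\dom(s)$ and $s'(k)\leq s(k)$ for all $k\in\dom(s)$. We call $\eta$ the \emph{type} of the index $(\eta,i)$. The stacks at stage $\eta$ will be built from $\bS_\eta$, so a condition in $\bS_\xi$ contains conditions of lower types nested inside it. The next definition keeps track of those that are not suspended.

\begin{definition}
The \emph{addresses} $\pi$ of $s\in\bS_\xi$ and their \emph{values} $s[\pi]$ are generated as follows. The type of an address is the type of its last entry.
\begin{enumerate}
\item If $k\in\dom(s)$, then $\langle k\rangle$ is an address, with value $s(k)$.
\item If $\pi$ is an address of type $\eta>0$ with value $(\nu,\sigma\cat\langle t\rangle)$, and $k\in\dom(t)$, then $\pi\cat\langle k\rangle$ is an address, with value $t(k)$.
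\end{enumerate}
If $\pi$ has type $0$ and value $(\nu,u)$, we call $u$ the \emph{thread} of $s$ at $\pi$.
\end{definition}

A condition has fewer than $\kappa$ addresses. If $s'\leq s$, then every address $\pi$ of $s$ is an address of $s'$, and $s'[\pi]\leq s[\pi]$.

For $s\in\bS_\xi$ and $\varepsilon,\beta<\kappa$, let $O_\xi(s,\varepsilon,\beta)$ be the set of all $s'\leq s$ such that, for every address $\pi$ of $s$ of type $0$, the thread of $s'$ at $\pi$ has maximum at least $\beta$ and is disjoint from $[\varepsilon,\beta)$. This set is open and decreases as $\beta$ grows. We will show that there is an $\varepsilon$ for which it is nonempty for all $\beta$. Let $\varepsilon_\xi(s)$ be the least such $\varepsilon$, and put $O_\xi(s,\beta)=O_\xi(s,\varepsilon_\xi(s),\beta)$.

Along with the definition of the iteration, we prove the following for $0<\xi<\kappa^+$.
\begin{itemize}
\item[$(*)_\xi$] $\PP_\xi$ is ${<}\kappa$-distributive, has a dense subset of size $\kappa$, and forces that $O_\xi$ is well defined and $(\bS_\xi,O_\xi)$ is suitable.
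\end{itemize}
Given $(*)_\xi$, we let $\dot\RR_\xi$ name $\RR(\bS_\xi,O_\xi,c_\xi)$, with the auxiliary choices of Section \ref{sec3} made in $W_\xi$. Here $c_\xi\in W_\xi$ is a coloring of $[\kappa]^2$ into a cardinal below $\kappa$, supplied by a bookkeeping function.

For the next three lemmas, fix $\xi<\kappa^+$ and assume $(*)_\eta$ whenever $0<\eta<\xi$. By induction on $\eta<\xi$, using distributivity and $\kappa^{<\kappa}=\kappa$, the posets $\bS_\eta$, $\RR_\eta$ and $\TT_\eta$ are forced to be subsets of a fixed set of size $\kappa$ in $V$.

\begin{definition}
Let $\DD_\xi$ be the set of pairs $(p,f)\in V$ such that $p\in\PP_\xi$ and $p\Vdash\check f\in\dot\bS_\xi$, ordered as a subset of $\PP_\xi*\dot\bS_\xi$. Such a pair is \emph{flat} if $\supp(p)$ is the set of types of addresses of $f$, and for every $\eta\in\supp(p)$:
\begin{enumerate}
\item $p(\eta)$ is the check name of a sequence $\langle A_\nu\mid\nu\leq h\rangle$, with which we identify it;
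\item every address of $f$ of type $\eta$ has a value of the form $(h,a)$;
\item if $\eta>0$, then the map that sends an address to this $a$ is a bijection from the addresses of type $\eta$ onto the stacks in $A_h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lclosed}
Let $\delta<\kappa$ be a limit ordinal. Every descending sequence $\langle(p_i,f_i)\mid i<\delta\rangle$ of flat conditions in $\DD_\xi$ has a flat lower bound $(p,f)$.

Moreover, suppose that $0\in\supp(p_0)$ and that the heights of the $p_i(0)$ are not eventually constant and have supremum $h$. Then $p(0)$ can be taken to have height $h$, with every member of its top level of the form $u_\pi\cup\{h\}$. Here $\pi$ is an address of type $0$ of some $f_i$, and $u_\pi$ is the union of the threads of the $f_j$ at $\pi$ for $i\leq j<\delta$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of all addresses of the $f_i$, and let $Z=\bigcup_{i<\delta}\supp(p_i)$ be the set of their types. For $\eta\in Z$, the sequences $p_i(\eta)$ form a chain under end extension. Let $h_\eta$ be the supremum of their heights, and call $\eta$ \emph{settled} if the supremum is attained. We define $v(\pi)$ for $\pi\in\Pi$ by recursion on the type $\eta$ of $\pi$.

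$\br$ $\eta$ is settled. A proper extension in $\TT_\eta$ has a larger first coordinate, so by flatness $f_i[\pi]$ is eventually constant. Let $v(\pi)$ be its eventual value.

$\br$ $\eta=0$ is not settled. Let $v(\pi)=(h_0,u_\pi\cup\{h_0\})$.

$\br$ $\eta>0$ is not settled. For all large $i$, the stack in $f_i[\pi]$ has the form $\sigma\cat\langle t_i\rangle$ with $\sigma$ fixed. Let $v(\pi)=(h_\eta,\sigma\cat\langle t\rangle)$, where $\dom(t)=\bigcup_i\dom(t_i)$ and $t(k)=v(\pi\cat\langle k\rangle)$.

Put $f(k)=v(\langle k\rangle)$ for $k\in\bigcup_i\dom(f_i)$. If $\pi$ has a settled type, then the values at all addresses extending $\pi$ are eventually constant, so their types are settled too. Hence the set of addresses of $f$ is $\Pi$, and $f[\pi]=v(\pi)$ for all $\pi\in\Pi$.

Let $p$ have support $Z$. For settled $\eta$, let $p(\eta)$ be the eventual value of $p_i(\eta)$. For the other $\eta\in Z$, let $p(\eta)$ be $\bigcup_ip_i(\eta)$ followed by one new level, with index $h_\eta$. This level consists of the second coordinates of the $v(\pi)$ for $\pi$ of type $\eta$, together with all points from earlier levels if $\eta>0$.

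We check by induction on $\eta\leq\xi$ that $p\res\eta$ is a condition below every $p_i\res\eta$, and that for each $\pi\in\Pi$ of type $\zeta<\eta$ it forces $v(\pi)$ to be a lower bound in $\TT_\zeta$ of the values $f_i[\pi]$. Only the step from $\eta$ to $\eta+1$ for an unsettled $\eta\in Z$ needs an argument.

Suppose $\eta=0$. There is an address of type $0$. By flatness each $u_\pi$ is unbounded in $h_0$, and its closed bounded initial segments occur in the earlier levels. So $p(0)\in\RR_0$.

Suppose $\eta>0$. By the induction hypothesis, $p\res\eta$ forces that each function $t$ defined above belongs to $\bS_\eta$ and extends the corresponding $t_i$. Take two distinct objects, each of which is either an address of type $\eta$ or a point from an earlier level. For large $i$, flatness assigns to them two distinct members of the top level of $p_i(\eta)$, and these are related by $\sim$. The corresponding members of the new level extend them, so they are also related by $\sim$, and in particular they are distinct. Thus the new level is forced to be a clique whose stacks are in bijection with the addresses of type $\eta$. Every stack in the top level of $p_i(\eta)$ sits at an address, so the new level continues all earlier levels.

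Therefore $(p,f)$ is a flat lower bound of the required form.
\end{proof}

\begin{lemma}\label{ldense}
The flat conditions are dense in $\DD_\xi$.
\end{lemma}
\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being trivial. Let $(p,f)\in\DD_\xi$.

$\br$ $\xi=1$. We may assume that $f\neq\emptyset$ and that all threads of $f$ occur in $p(0)$. Use Lemma \ref{ljump} to move all of them to a new top level.

$\br$ $\xi=\eta+1$ with $\eta>0$. Let $K$ be the set of indices of type $\eta$ in $\dom(f)$. Work for a moment in $W_\eta$, with $p\res\eta$ in the generic filter. Extend $p(\eta)$ to a condition $r$ so high that the values $f(k)$, for $k\in K$, all occur in $r$. By Lemma \ref{lsplit}, we can replace each stack in the top level of $r$ with a clique of $|K|+1$ many of its extensions. This gives a clique $A$ that continues the top level. Enumerate the stacks of $A$ without repetition as $\langle\sigma_k\cat\langle t_k\rangle\mid k\in K'\rangle$, where $K\subseteq K'\subseteq\{\eta\}\times\kappa$, so that $\sigma_k\cat\langle t_k\rangle$ extends the stack in $f(k)$ for each $k\in K$.

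All these objects lie in $V$. Choose $p'\leq p\res\eta$ forcing that they have the stated properties. Move the domains of the $t_k$ by type-preserving injections so that they become pairwise disjoint and disjoint from $\dom(f)$. Let $g$ be the union of $f\res(\eta\times\kappa)$ and the moved copies of the $t_k$. Then $(p',g)\in\DD_\eta$, and by induction it has a flat extension $(q,g')$.

For $k\in K'$, let $t'_k$ be the restriction of $g'$ to the moved copy of $\dom(t_k)$, moved back. Let $A'$ consist of the points of $A$ and the stacks $\sigma_k\cat\langle t'_k\rangle$. Since $q$ forces $t'_k\leq t_k$, it forces that $r\cat\langle A'\rangle$ is a condition. Let $h$ be its height, and let $q'$ be $q$ with $r\cat\langle A'\rangle$ added at coordinate $\eta$. Let $f'$ consist of the part of $g'$ outside the moved copies, together with the values
\[
f'(k)=(h,\sigma_k\cat\langle t'_k\rangle)\qquad(k\in K').
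\]
The addresses of $f'$ of types below $\eta$ correspond bijectively to the addresses of $g'$, with the same types and values. Hence $(q',f')$ is a flat extension of $(p,f)$.

$\br$ $\xi$ is a limit ordinal. If $\cof(\xi)=\kappa$, then $(p,f)\in\DD_\eta$ for some $\eta<\xi$, and the induction hypothesis applies. Otherwise, fix a continuous increasing sequence $\langle\xi_i\mid i\leq\cof(\xi)\rangle$ from $0$ to $\xi$. We build a descending sequence of flat conditions $(q_i,g_i)\in\DD_{\xi_i}$ with $(q_i,g_i)\leq(p\res\xi_i,f\res(\xi_i\times\kappa))$. At a successor step, apply the induction hypothesis to
\[
\bigl(q_i\cup(p\res[\xi_i,\xi_{i+1})),\ g_i\cup(f\res([\xi_i,\xi_{i+1})\times\kappa))\bigr).
\]
At a limit step $i$, apply Lemma \ref{lclosed} in $\DD_{\xi_i}$. The last condition is as desired.
\end{proof}

\begin{lemma}\label{lstar}
If $\xi>0$, then $(*)_\xi$ holds.
\end{lemma}
\begin{proof}
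By Lemmas \ref{lclosed} and \ref{ldense}, the flat conditions form a ${<}\kappa$-closed dense subset of $\DD_\xi$. There are $\kappa$ of them, and their first coordinates are dense in $\PP_\xi$. If $D\subseteq\PP_\xi$ is dense and open, then so is $\{(p,f)\in\DD_\xi\mid p\in D\}$. It follows that $\PP_\xi$ is ${<}\kappa$-distributive. Hence $\kappa$ is strongly inaccessible in $W_\xi$, the poset $\bS_\xi$ has size $\kappa$ and is contained in $V$, and $\DD_\xi$ is dense in $\PP_\xi*\dot\bS_\xi$.

We verify the clauses of Definition \ref{dsuit}. If $\dot D$ names a dense open subset of $\bS_\xi$, then $\{(p,f)\mid p\Vdash\check f\in\dot D\}$ is dense and open in $\DD_\xi$. So $\bS_\xi$ is ${<}\kappa$-distributive in $W_\xi$. It is atomless, since $\TT_0$ has incompatible elements and each condition leaves some index of type $0$ unused. This proves clause \eqref{s1}. Clause \eqref{s2} holds because $\bS_\xi$ has $\kappa$ coordinates of each type. By Fact \ref{fcohen} applied to the flat conditions, $\PP_\xi*\dot\bS_\xi$ is forcing equivalent to $\add(\kappa,1)$, which gives clause \eqref{s3}.

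For clause \eqref{s4}, it remains to show that $\varepsilon_\xi(s)$ exists for every $s\in\bS_\xi$. Since $\kappa$ is regular and the coordinates can be extended independently, we may assume that $s$ has just one coordinate. Let $\eta<\xi$ be its type and $v\in\TT_\eta$ its value.

If $\eta=0$ and $v=(\nu,u)$, then $\varepsilon=\nu+1$ works, by the remark after Lemma \ref{ljump}. Suppose $\eta>0$ and $v=(\nu,\sigma\cat\langle t_0\rangle)$. By Proposition \ref{pone}\eqref{p2}, there is a $t\leq t_0$ in $\bS_\eta$ such that for each $\beta$, $v$ has an extension $(\nu',\sigma\cat\langle t'\rangle)$ with $t'\in O_\eta(t,\beta)$. Every address of $t_0$ is an address of $t$, so $\varepsilon=\varepsilon_\eta(t)$ works.
\end{proof}

The iteration is now fully defined.

\begin{theorem}\label{main}
Suppose $\kappa$ is a measurable cardinal. Then there is a forcing extension in which:
\begin{enumerate}
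\item\label{t1} $\kappa$ is strongly inaccessible;
\item\label{t2} $\kappa\rightarrow[\kappa]^2_{\lambda,\omega}$ for every $\lambda<\kappa$;
\item\label{t3} there is a $C$-sequence $\vec C$ over $\kappa$ with $\chi(\vec C)=\kappa$, and so $\chi(\kappa)=\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Pass to $V$ as above, and let $W=W_{\kappa^+}$. Among any $\kappa^+$ conditions in $\PP_{\kappa^+}$ there are $\kappa^+$ whose supports form a $\Delta$-system. Its root is contained in some $\xi<\kappa^+$, and $\PP_\xi$ has a dense subset of size $\kappa$. So two of the conditions are compatible, and $\PP_{\kappa^+}$ has the $\kappa^+$-c.c.

Consequently, every sequence of ordinals of length at most $\kappa$ in $W$ belongs to some $W_\xi$ with $\xi<\kappa^+$. By $(*)_\xi$, no such sequences of length less than $\kappa$ are added to $V$, and \eqref{t1} follows.

Since $2^\kappa=\kappa^+$, for each $\xi<\kappa^+$ there are, up to equivalence, only $\kappa^+$ many $\PP_\xi$-names for colorings. The usual bookkeeping therefore ensures that every $c:[\kappa]^2\to\lambda$ in $W$ with $\lambda<\kappa$ equals $c_\eta$ for some $\eta$. Proposition \ref{pone}\eqref{p1} then gives \eqref{t2}.

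For \eqref{t3}, let $\vec C$ be the sequence from Subsection \ref{sbase}. Fix an infinite cardinal $\mu<\kappa$, an ordinal $0<\xi<\kappa^+$, a $\PP_\xi$-name $\dot\Delta$ for an unbounded subset of $\kappa$, and $p\in\PP_\xi$. It suffices to find $q\leq p$ in $\PP_\xi$ and $h<\kappa$ such that $q$ forces that $\dot\Delta\cap h$ is not covered by $\mu$ many members of $\vec C$. Indeed, every subset of $\kappa$ in $W$ lies in some $W_\xi$, and the two models have the same sets of ordinals of size $\mu$.

We construct a descending sequence $\langle(p_i,f_i)\mid i<\mu^+\rangle$ of flat conditions in $\DD_\xi$ together with ordinals $\delta_i$. Write $h_i$ for the height of $p_i(0)$. Begin with a flat $(p_0,f_0)$ such that $p_0\leq p$ and $0\in\supp(p_0)$, and use Lemma \ref{lclosed} at limit steps.

Given $(p_i,f_i)$, first extend $p_i$ to decide $\varepsilon_\xi(f_i)$, say as $\varepsilon$. Extend further to force $\delta_i\in\dot\Delta$ for some $\delta_i>\max(\varepsilon,h_i)$. Finally, extend to a condition $p'$ that forces $f'\in O_\xi(f_i,\delta_i+1)$ for a particular $f'\in V$. Let $(p_{i+1},f_{i+1})$ be a flat extension of $(p',f')$. Then:
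\begin{equation}\label{eskip}
\parbox{0.82\textwidth}{For every address $\pi$ of $f_i$ of type $0$, the thread of $f_{i+1}$ at $\pi$ has maximum above $\delta_i$ and does not contain $\delta_i$.}
\end{equation}
There is at least one such address, so $h_i<\delta_i<h_{i+1}$.

Let $h=\sup_{i<\mu^+}\delta_i<\kappa$, and let $(q,g)$ be the lower bound from Lemma \ref{lclosed}. Each member of the top level $A_h$ of $q(0)$ has the form $u_\pi\cup\{h\}$, where $\pi$ is an address of $f_i$ for all large $i$. By \eqref{eskip}, it omits $\delta_i$ for all large $i$. Together with \eqref{etrace}, this shows that $q$ forces $\{i<\mu^+\mid\delta_i\in C_\beta\}$ to be bounded in $\mu^+$ for every $\beta<\kappa$. So a union of $\mu$ many members of $\vec C$ omits some $\delta_i$, while $q$ forces all the $\delta_i$ into $\dot\Delta\cap h$.

Thus $\chi(\vec C)=\kappa$ in $W$. By Fact \ref{fknown}\eqref{fk1}, $\kappa$ is not weakly compact, and hence $\chi(\kappa)=\kappa$.
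\end{proof}

\begin{corollary}\label{cspec}
Relative to a measurable cardinal, it is consistent that $\kappa$ is strongly inaccessible and $\cspec(\kappa)=\{\omega,\kappa\}$.
\end{corollary}
\begin{proof}
In the model of Theorem \ref{main} we have $\kappa\in\cspec(\kappa)$, so $\omega\in\cspec(\kappa)$ by Fact \ref{fknown}\eqref{fk2}. Lemma \ref{lspec} excludes all other cardinals.
\end{proof}

This spectrum is not an interval, and the limit cardinal $\kappa$ is isolated in it. So both parts of Question \ref{q1} have negative answers. The same model settles Question \ref{q2}.

\begin{corollary}
Relative to a measurable cardinal, it is consistent that $\kappa$ is strongly inaccessible, $\chi(\kappa)=\kappa$, and
\[
\kappa\nrightarrow[\kappa]^2_\omega\qquad\text{but}\qquad\kappa\rightarrow[\kappa]^2_{\omega_1}.
\]
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Fact \ref{fknown}\eqref{fk1}.
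\end{proof}

The $C$-sequence number was introduced to study infinite products of posets. In our model, a failure of the $\kappa$-c.c.\ in a small product is always caused by countably many factors.

\begin{corollary}
In the model of Theorem \ref{main}, a full support product of fewer than $\kappa$ posets has the $\kappa$-c.c.\ whenever all of its countable subproducts do.
\end{corollary}
\begin{proof}
Given an antichain of size $\kappa$ in the product, color each pair of its members by a coordinate at which they are incompatible. By Theorem \ref{main}\eqref{t2}, some $\kappa$ many members use only countably many coordinates as colors. Their restrictions to these coordinates form an antichain of size $\kappa$.
\end{proof}

\section{Open Problems}\label{sec5}
In Corollary \ref{cspec}, the gap in the spectrum ends at $\kappa$ itself. Our construction interrupts any number of threads below $\kappa$ at once, so it gives no information about smaller values of $\chi(\kappa)$.

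\begin{question}
Suppose $\chi(\kappa)<\kappa$. Must $\cspec(\kappa)$ be an interval of cardinals?
\end{question}

The relation $\kappa\rightarrow[\kappa]^2_{\omega_1}$ at an inaccessible $\kappa$ refutes $\square(\kappa)$ by \cite{Rin14}, and so implies that $\kappa$ is weakly compact in $L$ by \cite{Tod87}. We used measurability because the labels in $\cE$ are defined from the same ultrafilters that must measure them.

\begin{question}
Can the conclusion of Theorem \ref{main} be forced from a weakly compact cardinal?
\end{question}

\end{document}
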